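\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Simple zeros of the Riemann zeta-function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis (RH), we prove that more than $19/27$ of the zeros of $\zeta(s)$ with ordinates in $(T,T+T^{0.99}]$ are simple, for all large $T$. Bui and Heath-Brown obtained the proportion $19/27$ for $(0,T]$. For $3/4<\eta\le1$ we obtain the proportion $1-(\eta+1/2)^{-3}$ in $(T,T+T^\eta]$. We also treat almost all intervals of shorter lengths. No hypothesis is made about other Dirichlet $L$-functions.
\end{abstract}
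\maketitle

\section{Introduction}

All zeros of the Riemann zeta-function are expected to be simple. This paper concerns the proportion that can be proved simple in a short interval.

Write $m(\rho)$ for the multiplicity of a zero $\rho=\beta+i\gamma$. Let $N(I)$ count the zeros with $\gamma\in I$, with multiplicity, and let $N^*(I)$ and $N_d(I)$ count the simple and the distinct ones. For $0<\eta\le1$ put
\[
\kappa^*=\liminf_{T\to\infty}\frac{N^*((0,T])}{N((0,T])},\qquad
\kappa^*(\eta)=\liminf_{T\to\infty}\frac{N^*((T,T+T^\eta])}{N((T,T+T^\eta])},
\]
so that $\kappa^*\ge\kappa^*(\eta)$. For $\eta<1$, let $\tilde\kappa^*(\eta)$ be the supremum of those $\kappa$ for which $N^*(I)\ge\kappa N(I)$ holds with $I=(U,U+T^\eta]$ for all $U\in[T,2T]$ outside a set of measure $o(T)$. Define $\kappa_d$, $\kappa_d(\eta)$ and $\tilde\kappa_d(\eta)$ in the same way from $N_d$.

On RH, Montgomery \cite{M} proved that $\kappa^*\ge2/3$. Conrey, Ghosh and Gonek \cite{CGG} reached $19/27$ by assuming the Generalised Lindel\"of Hypothesis as well. Bui and Heath-Brown \cite{BHB} obtained $\kappa^*\ge19/27$ and $\kappa_d\ge0.84665$ from RH alone. Xu \cite{X} recently raised the first bound to $0.7127$, and \cite[\S12]{XXX} reports further improvements for long intervals, to at least $0.7152$. A proof of RH has been announced (see \cite[\S1.2]{X}), but we keep it as a hypothesis.

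For short intervals, Wang \cite{W} adapted the unconditional pair correlation method that originates with Alp\"oge and Furman \cite{AF}. His lower bound for $\kappa^*(\eta)$ increases with $\eta$ to $0.6725\ldots$. We show that the bounds of Bui and Heath-Brown can be exceeded in intervals whose length is a smaller power of $T$.

\begin{theorem}\label{t1}
If RH holds, then
\[
\kappa^*(0.99),\ \tilde\kappa^*(0.98)\ge0.704>\frac{19}{27}
\qquad\text{and}\qquad
\kappa_d(0.99),\ \tilde\kappa_d(0.98)\ge0.852 .
\]
Moreover $\kappa^*(14/15)$ and $\tilde\kappa^*(13/15)$ are at least $0.667$.
\end{theorem}

\begin{theorem}\label{t2}
If RH holds, then
\[
\kappa^*(\eta)\ge1-\frac{8}{(1+2\eta)^3}\quad(\tfrac34<\eta\le1),\qquad
\tilde\kappa^*(\eta)\ge1-\frac{8}{(2+\eta)^3}\quad(\tfrac12<\eta<1).
\]
\end{theorem}

Each theorem contains the main theorem of \cite{BHB}. The improvement is in the length of the interval. For $(0,T]$ itself our constant falls short of those in \cite{X,XXX}, which we have not been able to improve.

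The main step is Lemma \ref{l2}. It permits a mollifier of length almost $T^{\eta-1/2}$ in every interval of length $T^\eta$, and of length almost $T^{\eta/2}$ in almost every one. Like Bui and Heath-Brown, we use Heath-Brown's identity \cite{HB} and the large sieve. In a short interval some factorisations escape the large sieve, and we treat these with the fourth moment of $L$-functions. Small moduli also need more than Siegel's theorem.

For Theorem \ref{t1} we use three ideas of Xu \cite{X}: to apply the explicit formula at an individual multiple zero, to correlate the mollified derivative with long sums over primes, and to bring in fourth moments of short sums over primes. We combine them through Minkowski's inequality, which keeps the numerical work small.

Throughout, $\LL=\log T$ and $e(x)=e^{2\pi ix}$. The letter $A$ denotes an arbitrarily large constant and $C$ an absolute one. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$.

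\section{The setup}

Assume RH. Fix $3/4<\lambda<1$ and put $\vartheta=\lambda-1/2$, $\nu=\lambda/2$ and $y=T^\vartheta$. Let $H=T^{\eta'}$, with $\eta'$ fixed. We treat two cases together:
\[
\text{Case I: }\ \lambda<\eta'<1,\qquad\qquad\text{Case II: }\ 2\lambda-1<\eta'<1.
\]
Let $\delta>0$ be sufficiently small in terms of $\lambda$ and $\eta'$. For $T\le U\le2T$ define
\[
\E_U[\Phi]=\frac{2\sqrt\pi}{H\LL}\sum_\rho e^{-(\gamma-U)^2/H^2}\Phi(\rho),
\]
where zeros are counted with multiplicity. We use $\approx$ between two functions of $U$ if their difference is uniformly $o(1)$ in Case I, or has mean modulus $o(1)$ on $[T,2T]$ in Case II.

Let $f$ be a real polynomial on $[0,\vartheta]$ with $f(\vartheta)=0$, extended by zero to $(\vartheta,\infty)$. Set
\[
b(k)=\mu(k)f\Big(\frac{\log k}{\LL}\Big),\qquad B(s)=\sum_{k\le y}\frac{b(k)}{k^s},\qquad F(s)=\frac{\zeta'(s)B(s)}{\LL}.
\]
Then $F$ vanishes at every multiple zero.

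Let $w$ be an even function supported on $[-\nu,\nu]$, with $0\le w\le1$ and $\hat w(\xi)\ll\exp(-|\xi|^{1/2})$. Such functions approximate the indicator function $w_0$ of $[-\nu,\nu]$ arbitrarily well in $L^1$. Put
\[
D_g(s)=-\frac1\LL\sum_n\frac{\Lambda(n)}{n^s}g\Big(\frac{\log n}\LL\Big),\qquad J=2D_{w*w},\qquad P=D_w,
\]
and write $(\Phi_1,\Phi_2,\Phi_3)=(J,P,P^2)$. These polynomials have length at most $T^\lambda$.

For $\gamma\asymp T$, the explicit formula \cite[Theorem 5.12]{IK} gives
\begin{equation}\label{local}
\re J(\rho)+\int w^2+o(1)=\sum_{\gamma'}\hat w\Big(\frac{(\gamma'-\gamma)\LL}{2\pi}\Big)^2\ge m(\rho)\Big(\int w\Big)^2 .
\end{equation}
This is the local inequality of \cite{X}.

\begin{lemma}\label{l1}
For $\Phi,\Psi\in\{1,F,\Phi_1,\Phi_2,\Phi_3\}$ there are real constants $\langle\Phi,\Psi\rangle$ such that $\E_U[\Phi\overline\Psi]\approx\langle\Phi,\Psi\rangle$. We have $\langle1,1\rangle=1$ and
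\[
\langle F,1\rangle=m_0:=\frac{f(0)}2+\int_0^\vartheta f,\qquad
\langle F,F\rangle=m_0^2+\frac1{12}\Big(f(0)^2+\int_0^\vartheta f'^2\Big).
\]
As $w\to w_0$ we have $\langle\Phi_i,1\rangle\to m_i$, $\langle\Phi_i,\Phi_j\rangle\to g_{ij}$ and
\[
\langle F,\Phi_i\rangle\to m_0m_i+\int_0^\vartheta f'(a)t_i(a)\,da .
\]
Here, with $\omega=\lambda^2/8$,
\[
(m_1,m_2,m_3)=\Big(\frac{\lambda^3}3,\omega,0\Big),\qquad
(g_{ij})=\begin{pmatrix}\lambda^4/3&\lambda^3/6&\omega\lambda^3/3\\ \lambda^3/6&\omega&2\omega^2\\ \omega\lambda^3/3&2\omega^2&2\omega^2\end{pmatrix},
\]
and
\begin{align*}
t_1(a)&=\tfrac12\lambda^2-\tfrac16\lambda^3-\tfrac1{12}\lambda^4+(\lambda^2-\lambda)a+(\tfrac12-\lambda)a^2+\tfrac13a^3,\\
t_2(a)&=\tfrac12\nu-\tfrac14\nu^2-\tfrac16\nu^3+(\nu-\tfrac12)a-\tfrac12a^2,\\
t_3(a)&=-\tfrac12\nu^2+\nu^3+\tfrac1{12}\nu^4+(\nu-2\nu^2+\tfrac23\nu^3)a+(\nu-\tfrac12\nu^2-\tfrac14)a^2-\tfrac16a^3.
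\end{align*}
\end{lemma}

The arithmetic input for Lemma \ref{l1} is the following unconditional estimate. In it $c_k(m)$ is Ramanujan's sum, and $M=H$ in Case I and $M=T$ in Case II.

\begin{lemma}\label{l2}
Let $\sum a(m)m^{-s}$ be the product of one function from each of the sets $\{1,\zeta'/\zeta\}$, $\{\zeta,\zeta'\}$ and $\{1,F,J,P,P^2\}$. Let $W$ be smooth and supported on $[T/10,T]$, with $W^{(j)}\ll_jH^{-j}$ for $j\ge0$ and $\int|W|\ll M$. Then
\begin{equation}\label{main}
\sum_{k\le y}\frac{b(k)}k\sum_ma(m)e\Big(-\frac mk\Big)W\Big(\frac mk\Big)=\int W(x)\mathcal P(\log x)\,dx+O(M\LL^{-A}),
\end{equation}
where
\begin{equation}\label{res}
\mathcal P(\log x)=\sum_{k\le y}\frac{b(k)}{\varphi(k)}\operatorname*{Res}_{s=1}\,(kx)^{s-1}\sum_m\frac{a(m)c_k(m)}{m^s}.
\end{equation}
The polynomial $\mathcal P$ has bounded degree and coefficients $O(\LL^C)$.
\end{lemma}

We now deduce the theorems. Write $\|\cdot\|$ for the seminorm given by Lemma \ref{l1}. We calculate with the limiting values at $w=w_0$, which costs an arbitrarily small amount when $w$ is close to $w_0$.

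For real $c$ and $\mathbf x=(x_1,x_2,x_3)$ let $R=c+F+\sum x_i\Phi_i$. Put $t=\sum x_it_i$. With integrals taken over $[0,\vartheta]$, Lemma \ref{l1} gives
\begin{align*}
\|R\|^2={}&\Big(c+\sum x_im_i-\int(a+\tfrac12)f'\Big)^2+\frac1{12}\Big(\int f'\Big)^2+\frac1{12}\int f'^2\\
&+2\int f't+\sum x_ix_j(g_{ij}-m_im_j).
\end{align*}
Define
\begin{align*}
z_i&=m_i+12\int\Big(a+\frac{1-\vartheta}2\Big)t_i,\\
\Gamma_{ij}&=g_{ij}-m_im_j-12\int t_it_j+\frac{12}{1+\vartheta}\int t_i\int t_j,
\end{align*}
and choose $f$ by
\[
\frac{f'(a)}{12}=\frac{c+\mathbf z\cdot\mathbf x}{(1+\vartheta)^3}\Big(a+\frac{1-\vartheta}2\Big)-t(a)+\frac1{1+\vartheta}\int t .
\]
Since $12\int(a+\frac12)(a+\frac{1-\vartheta}2)=(1+\vartheta)^3-1$, substitution yields
\begin{equation}\label{Rnorm}
\|R\|^2=\frac{(c+\mathbf z\cdot\mathbf x)^2}{(1+\vartheta)^3}+\sum x_ix_j\Gamma_{ij}.
\end{equation}
If $c=1$ and $\mathbf x=0$, then $R=1$ at every multiple zero. Hence, up to an error $\approx0$,
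\begin{equation}\label{b1}
\E_U[\mathbf 1_{m(\rho)\ge2}]\le(\lambda+\tfrac12)^{-3}.
\end{equation}

For Theorem \ref{t1} we take $x_1,x_3>0$ and introduce a second function
\[
S=c'+x_4\re P+x_3|P|^2 .
\]
By Lemma \ref{l1},
\[
\|S\|^2=c'^2+2c'(x_3+x_4)\omega+\tfrac12x_4^2\omega+(4x_3x_4+2x_3^2)\omega^2 .
\]
We have $\re(P^2)+|P|^2=2(\re P)^2$. Completing the square in $\re P$ and using \eqref{local}, we find that at a zero of multiplicity $m\ge2$,
\[
\re R+S\ge\Delta+x_1\lambda^2(m-2),\qquad
\Delta=c+c'+x_1(2\lambda^2-\lambda)-\frac{(x_2+x_4)^2}{8x_3}.
\]
Suppose that $0<\Delta<4x_1\lambda^2$. Since $(1+\frac{m-2}4)^2\ge m/2\ge2(1-1/m)$, Minkowski's inequality gives, up to an error $\approx0$,
\begin{equation}\label{b2}
\E_U[\mathbf 1_{m(\rho)\ge2}]\le2\,\E_U\Big[1-\frac1{m(\rho)}\Big]\le\Big(\frac{\|R\|+\|S\|}{\Delta}\Big)^2 .
\end{equation}
No correlation between $R$ and $S$ is needed.

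The table records our choices. The numbers $z_i$ and $\Gamma_{ij}$ are rational, and are shown to five places. In both columns $0<\Delta<4x_1\lambda^2$.
\[
\begin{array}{c|c|c}
\lambda&99/100&14/15\\ \hline
z_1,z_2,z_3&0.93885,\ 0.45998,\ 0.10024&0.78303,\ 0.40947,\ 0.06537\\
\Gamma_{11},\Gamma_{12},\Gamma_{13}&0.02687,\ 0.01004,\ 0.01656&0.02691,\ 0.01105,\ 0.01555\\
\Gamma_{22},\Gamma_{23},\Gamma_{33}&0.03823,\ 0.01862,\ 0.02512&0.03642,\ 0.01649,\ 0.02092\\ \hline
x_1,x_2,x_3,x_4&1.35,\ -1.1,\ 0.38,\ 0.43&1.19,\ -1.15,\ 0.43,\ 0.49\\
c,\ c'&2.5,\ -0.018&2.45,\ -0.007\\ \hline
\|R\|^2&<3.3617&<2.9930\\
\|S\|^2&<0.022223&<0.0261\\
\Delta&>3.6441&>3.2789\\
\text{bound in \eqref{b2}}&<0.296&<0.333
\end{array}
\]
By continuity the last row remains true for slightly smaller $\lambda$.

Given $\eta$, choose $\lambda$ just below $\eta$ in Case I, and just below $(1+\eta)/2$ in Case II. We may then take $\eta'<\eta$. Let $I\subset[T,2T]$ have length $T^\eta$, and let $0\le\Phi\le1$. Since $H\LL=o(T^\eta)$, we have
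\[
\frac1{|I|}\int_I\E_U[\Phi]\,dU=\frac1{N(I)}\sum_{\gamma\in I}\Phi(\rho)+o(1).
\]
An error $\approx0$ has average $o(1)$ over every such $I$ in Case I. By Markov's inequality it has average $o(1)$ over almost every such $I$ in Case II. Theorem \ref{t1} now follows from \eqref{b2}, and Theorem \ref{t2} from \eqref{b1}.

\section{Proof of Lemma \ref{l1}}

\subsection{From zeros to integrals}

Put $s_0=\frac12+iU$, $\ell=\LL^{-1}\log(U/2\pi)$ and $Z=\LL^{-1}\zeta'/\zeta$. Define
\[
[\Phi,\Psi]=\frac{2\sqrt\pi}{H}\cdot\frac1{2\pi i}\int_{(1/2+1/\LL)}e^{(s-s_0)^2/H^2}\Phi(s)\Psi(1-s)\,ds .
\]
Only the range $|t-U|\le H\LL$ matters, where $s=\sigma+it$. On RH all our functions are $O_\ep(T^\ep)$ there, and $-\chi'/\chi(s)=\ell\LL+O(H\LL/T)$, where $\zeta(s)=\chi(s)\zeta(1-s)$.

Apply the residue theorem between the lines $\sigma=\frac12\pm1/\LL$. On the left line use $\zeta'/\zeta(s)=\chi'/\chi(s)-\zeta'/\zeta(1-s)$. This gives
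\begin{equation}\label{contour}
\E_U[\Phi\overline\Psi]=[(\ell+Z)\Phi,\Psi]+\overline{[Z\Psi,\Phi]}+O(T^{-\delta}).
\end{equation}
The line of integration may be moved past $s=1$, since the residue there is negligible.

\subsection{Dirichlet polynomials}

Suppose that $\Phi$ and $\Psi$ have divisor-bounded coefficients $\phi_m$ and $\psi_n$, up to logarithms, and that $\Psi$ has length at most $T^\lambda$. With negligible error,
\[
[\Phi,\Psi]=\sum_{m,n}\frac{\phi_m\psi_n}{\sqrt{mn}}\Big(\frac nm\Big)^{iU}\exp\Big(-\frac{H^2}4\log^2\frac mn\Big).
\]
In Case I the terms with $m\ne n$ are negligible.

In Case II, group these terms according to the reduced fraction $m/n=m_1/n_1$. Each group has coefficient $O_\ep(T^\ep/n_1)$, and for each $n_1$ only $O(n_1\LL/H)$ values of $m_1$ matter. The frequencies $\log(m_1/n_1)$ are spaced by $\gg T^{-2\lambda}$. By the mean value theorem for exponential sums with spaced frequencies, the mean square over $U$ is $O_\ep(T^{2\lambda-1+3\ep}/H)=o(1)$.

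Thus in both cases
\begin{equation}\label{diag}
[\Phi,\Psi]\approx\sum_n\frac{\phi_n\psi_n}n .
\end{equation}
Insert \eqref{diag} in \eqref{contour} and apply Mertens' theorem. Integers that are not squarefree contribute $o(1)$. For $g,h\in\{w,2w*w\}$, with integrals over $u>0$, we obtain $\langle1,1\rangle=1$ and
\begin{gather*}
\langle D_g,1\rangle=\int ug,\qquad\langle D_g,D_h\rangle=\int ugh,\qquad\langle P^2,1\rangle=0,\\
\langle P^2,D_h\rangle=2\int uw\int uwh,\qquad\langle P^2,P^2\rangle=2\Big(\int uw^2\Big)^2 .
\end{gather*}
Since $(w_0*w_0)(u)=\max(\lambda-|u|,0)$, these give the stated $m_i$ and $g_{ij}$.

\subsection{The terms $[\Phi,F]$}

By the functional equation we may replace $\Phi(s)F(1-s)$ by $\chi(1-s)\mathcal A(s)B(1-s)$, at a cost $O(T^{-\delta})$, where
\[
\mathcal A=-\Phi\cdot(\LL^{-1}\zeta'+\ell\zeta).
\]
Now $\chi(1-s)$ is the Mellin transform of $2\cos2\pi x$, so
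\[
\frac1{2\pi i}\int e^{(s-s_0)^2/H^2}\chi(1-s)x^{-s}ds=\frac H{2\sqrt\pi}\int_{-\infty}^\infty e^{s_0v-H^2v^2/4}\,2\cos(2\pi xe^v)\,dv .
\]
Repeated integration by parts shows that the term $e(xe^v)$ contributes $O((T+x)^{-A})$. The term $e(-xe^v)$ contributes $e(-x)W_U(x)$, where
\[
W_U(x)=\frac1{2\sqrt\pi}\int_{-\infty}^\infty\exp\Big(-\frac{v^2}4+\frac{s_0v}H-2\pi ix(e^{v/H}-1)\Big)dv .
\]
This too is $O((T+x)^{-A})$ unless $|2\pi x-U|\le T/4$, so we may cut it off smoothly to $[T/10,T]$. As $H>T^{1/2+\delta}$, we have there
\begin{gather*}
W_U(x)=e^{-(2\pi x-U)^2/H^2}+O(T/H^2),\\
W_U^{(j)}(x)\ll_jH^{-j}\big(1+|2\pi x-U|/H\big)^{-2}.
\end{gather*}

Hence $[\Phi,F]$ is, up to $O(T^{-\delta})$, equal to $2\sqrt\pi/H$ times the left side of \eqref{main}, with $W=W_U$ and with $a(m)$ the coefficients of $\mathcal A$. For the $\Phi$ arising in \eqref{contour}, $\mathcal A$ is a linear combination of series of the type in Lemma \ref{l2}, with bounded multipliers.

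In Case I the lemma applies directly to each of these series. In Case II let $\mathcal E(U)$ be the error in \eqref{main} for $W=W_U$, and choose $|\epsilon(U)|=1$ with $\epsilon(U)\mathcal E(U)=|\mathcal E(U)|$. The lemma, applied to $W=H^{-1}\int_T^{2T}\epsilon(U)W_U\,dU$, gives $\int_T^{2T}|\mathcal E(U)|\,dU\ll HT\LL^{-A}$.

In both cases the estimates for $W_U$ now show that
\begin{equation}\label{PF}
[\Phi,F]\approx\mathcal P\big(\log(U/2\pi)\big),
\end{equation}
where $\mathcal P$ is formed from $\mathcal A$ as in \eqref{res}.

\subsection{The main terms}

By \eqref{contour} and \eqref{PF} we have $\E_U|F|^2\approx\mathcal Q_T(\log(U/T))$ for a polynomial $\mathcal Q_T$ of bounded degree. We identify it from the long-interval formula of \cite{CGG} and \cite[\S2]{BHB}. That formula states that on RH, for fixed $1\le u\le2$,
\[
\sum_{0<\gamma\le uT}|F(\rho)|^2=\big(K_f+o(1)\big)\frac{uT\LL}{2\pi},
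\]
where $K_f$ is the value claimed for $\langle F,F\rangle$. (See \cite[\S2.2]{X} for the uniformity in $\vartheta$ and for general $f(0)$.) Integrating over $T\le U\le uT$, we get
\[
\int_1^u\mathcal Q_T(\log v)\,dv\to(u-1)K_f
\]
for each $u$. As the degree is bounded, $\mathcal Q_T\to K_f$ uniformly on $[0,\log2]$. This evaluates $\langle F,F\rangle$.

It remains to treat $\langle F,\Psi\rangle$ for $\Psi=\sum\psi_nn^{-s}\in\{1,J,P,P^2\}$. The residue calculation is the one in Benli, Elma and Ng \cite{BEN}. Put $x=U/2\pi$. By \eqref{contour}, \eqref{diag} and \eqref{PF},
\[
\E_U[F\overline\Psi]\approx\sum_n\frac{\psi_n}{n\LL^2}\Big(-\ell\LL(\log*\,b)(n)+(\Lambda*\log*\,b)(n)+n\mathcal P_n\Big),
\]
where $\mathcal P_n$ is \eqref{res} for the series
\[
\frac{\partial^2}{\partial\alpha\,\partial\beta}\Big|_{\alpha=\beta=0}\ \frac{x^{-\alpha}\zeta(s-\alpha)\zeta(s+\beta)}{\zeta(s)\,n^s}.
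\]
For squarefree $k$ write $g=(k,n)$, $k=gr$ and $n=gh$. Then $(r,n)=1$ and $c_k(nm)/\varphi(k)=c_r(m)/\varphi(r)$. Comparing Euler products and taking the residues at $1+\alpha$ and $1-\beta$, we find that
\[
n\mathcal P_n=\sum_{gh=n}\sum_{(r,n)=1}b(gr)\mathcal K(h,r).
\]
Here $\mathcal K(h,r)$ is the same mixed derivative of
\[
h^{-\alpha}\frac{\zeta(1+\alpha+\beta)}{\zeta(1+\alpha)}\prod_{p|r}\frac{p^{-\beta}-1}{p-p^{-\alpha}}
+\frac{h^\beta}{x^{\alpha+\beta}}\frac{\zeta(1-\alpha-\beta)}{\zeta(1-\beta)}\prod_{p|r}\frac{p^\alpha-1}{p-p^\beta}.
\]
It vanishes if $r$ has more than two prime factors. Otherwise
\begin{align*}
\mathcal K(h,1)&=\tfrac12(\LL^2-\log^2h)+O(\LL),\\
\mathcal K(h,p)&=\frac{\log p}{p-1}\big(\log h-\LL+\tfrac12\log p+O(1)\big),\\
\mathcal K(h,pp')&=\frac{\log p\,\log p'}{(p-1)(p'-1)}.
\end{align*}
Our $n$ have at most two distinct prime factors. So by Mertens' theorem the sum over $r$ is $\mu(g)\LL^2K(\log g/\LL,\log h/\LL)+O(\LL)$, where
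\[
K(u,v)=\tfrac12(1-v^2)f(u)+(1-v)\int_u^\infty f .
\]
We now sum over $n$. Again the $n$ that are not squarefree contribute $o(1)$. We obtain $\langle F,1\rangle=K(0,0)=m_0$ and
\begin{align*}
\langle F,D_g\rangle={}&\int_0^\infty g(u)\big\{uf(0)-K(0,u)+K(u,0)\big\}\,du,\\
\langle F,P^2\rangle={}&\int_0^\infty\!\!\int_0^\infty w(u)w(v)\big\{(2uv-u-v)f(0)+2vf(u)\\
&\qquad\qquad+K(0,u+v)-2K(u,v)+K(u+v,0)\big\}\,du\,dv .
\end{align*}

These expressions are linear in $f=-\int_0^\vartheta f'(a)\mathbf 1_{[0,a]}\,da$. It therefore suffices to evaluate them at $f=\mathbf 1_{[0,a]}$, where $a\le\vartheta<\nu$ and $m_0=a+\frac12$. We get
\[
m_0\langle D_g,1\rangle-\langle F,D_g\rangle=\int_0^\infty g(u)\Big(a+\frac{1-u-u^2}2\Big)du-\int_0^ag(u)\big(a+\tfrac12-u\big)du .
\]
This equals $t_1(a)$ for $g=2w_0*w_0$ and $t_2(a)$ for $g=w_0$. For $w=w_0$ the double integral equals
\begin{multline*}
\Big(\frac{\nu^4}2-\nu^3\Big)+a\nu^2+\Big(\frac{\nu^2}2-\frac{7\nu^4}{12}+a\nu^2-a\nu^3\Big)\\
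-\Big(a\nu-\frac{a\nu^3}3+a^2\nu-\frac{a^2\nu^2}2\Big)+\Big(\frac{a^2}4+\frac{a^3}6\Big)=-t_3(a).
\end{multline*}
This proves Lemma \ref{l1}.

\section{Proof of Lemma \ref{l2}}

\subsection{Passing to multiplicative characters}

For squarefree $k$ and all $m$ we have
\[
e\Big(-\frac mk\Big)=\frac1{\varphi(k)}\sum_{q|k}c_{k/q}(m)\sums_{\psi\bmod q}\tau(\overline\psi)\,\overline\psi(-k/q)\,\psi(m),
\]
where $\psi$ runs over primitive characters and $\tau(\overline\psi)$ is the Gauss sum. Insert $c_{k/q}(m)=\sum_{dr=k/q,\ d|m}d\mu(r)$. The left side of \eqref{main} becomes
\begin{equation}\label{chars}
\sum_{qdr\le y}\frac{b(qdr)\mu(r)}{qr\,\varphi(qdr)}\sums_{\psi\bmod q}\tau(\overline\psi)\,\overline\psi(-r)\,\mathcal S(W),
\end{equation}
where
\[
\mathcal S(W)=\sum_ma(dm)\psi(m)W\Big(\frac m{qr}\Big)=\frac1{2\pi i}\int_{(2)}\widetilde W(s)(qr)^s\mathcal A_d(s,\psi)\,ds .
\]
Here $\widetilde W$ is the Mellin transform of $W$, and $\mathcal A_d(s,\psi)=\sum a(dm)\psi(m)m^{-s}$. The residues at $s=1$ of the terms with $q=1$ add up to the main term in \eqref{main}.

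Divide the range of $q$ into intervals $Q/2<q\le Q$ with $1\le Q\le y$, written $q\sim Q$. The coefficient of $\mathcal S(W)$ in \eqref{chars} is $O(\LL Q^{-3/2}d^{-1}r^{-2})$. So it suffices to prove, for squarefree $dr\le2y/Q$, that
\begin{equation}\label{goal}
\sum_{q\sim Q}\ \sums_{\psi\bmod q}|\mathcal S(W)-\text{residue}|\ll\tau(d)^CrMQ^{3/2}\LL^{-A}.
\end{equation}
The residue is present only for $q=1$, and $\tau(d)$ is the divisor function.

The dependence on $d$ is handled by inclusion--exclusion at each prime dividing $d$. If $a=a_1*\cdots*a_j$, this gives
\begin{equation}\label{dsplit}
\mathcal A_d(s,\psi)=\mu(d)\sum_{\operatorname{lcm}(d_1,\dots,d_j)=d}\frac{\psi(D)}{D^s}\prod_{i=1}^j\Big(\mu(d_i)\sum_n\frac{a_i(d_in)\psi(n)}{n^s}\Big),
\end{equation}
where $D=d_1\cdots d_j/d$. In particular $\mathcal A_d(s,1)\ll\tau(d)^C\LL^C$ on $|s-1|=1/\LL$, and its pole has bounded order. This proves the assertions about $\mathcal P$.

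\subsection{Removing the pole}

Let $Q_0=\LL^{A_1}$, with $A_1$ large in terms of $A$, and let $t_0=\exp(\LL^{1/4})$. If $Q>Q_0$, put $W^\sharp=W$. If $Q\le Q_0$, write $W=W^\flat+W^\sharp$, where
\[
\widetilde{W^\flat}(s)=\widetilde W(s)\exp\big((s-1)^2/t_0^2\big).
\]
Thus $W^\flat$ is a Gaussian smoothing of $W$ in the variable $\log x$, and is negligible outside $[T/20,2T]$.

In $\mathcal S(W^\flat)$ we truncate the integral at $|t|=t_0\LL$ on the line $\sigma=1+1/\LL$, and then move it to $\sigma=1-\LL^{-1/2}$. By the classical zero-free region and Siegel's theorem, $L$, $L'$ and $L'/L$ are $O(\LL^C)$ on the new contour, and no zeros are crossed.

The polynomial factors of $\sum a(m)m^{-s}$ have total length at most $T^\lambda$, and $\widetilde W(s)\ll MT^{\sigma-1}$. By \eqref{dsplit}, the new integral is therefore
\[
\ll\tau(d)^CqrM\,t_0\,\LL^C\exp\big(-(1-\lambda)\LL^{1/2}\big).
\]
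When $q=1$, the residues for $W^\flat$ and $W$ differ by $O(\tau(d)^CrM\LL^Ct_0^{-2})$. Both errors are acceptable in \eqref{goal}. It remains to bound $\mathcal S(W^\sharp)$.

\subsection{Heath-Brown's identity}

In $J$ and $P$ write $g(\log n/\LL)=\int\hat g(\xi)n^{2\pi i\xi/\LL}d\xi$. The range $|\xi|>\LL^3$ is negligible. Each remaining factor $\Lambda(n)$ is needed only for $n\le T^2$, where Heath-Brown's identity \cite{HB} reads
\[
\Lambda=\sum_{j=1}^{20}(-1)^{j-1}\binom{20}j\,\mu_0^{*j}*1^{*(j-1)}*\log,\qquad\mu_0=\mu\cdot\mathbf 1_{[1,T^{1/10}]} .
\]
Apply \eqref{dsplit} to the resulting convolution. Split each variable into dyadic ranges, using a smooth partition of unity for the variables weighted by $1$ or $\log$. Then apply Mellin inversion on the line $\sigma=1$.

This produces $O(\tau(d)^C\LL^C)$ products of boundedly many factors $G_i(t,\psi)$. Their lengths $N_i$ satisfy
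\[
\prod N_i\asymp X:=QrT .
\]
The factors are of three kinds.
\begin{itemize}
\item \emph{Smooth factors} $\sum v(n/N_i)\psi(n)n^{-1-it+i\xi_i}$. Here $v$ is supported on $[1/2,2]$, $v^{(j)}\ll_j\LL$ and $\xi_i\ll\LL^2$.
\item \emph{M\"obius factors}. These are sums of the same shape over $n\sim N_i$, with coefficients $\mu_0(d_in)$ or $b(d_in)$.
\item \emph{Constant factors} $1/N_i$. We write $|D^{-1-it}|$ as a product of twenty of these, with $N_i=D^{1/20}$.
\end{itemize}
A factor which is not smooth has $N_i\ll T^{1/10}$, except for at most one, coming from $b$, which has $N_i\ll y$.

Put $\Omega(t)=|\widetilde{W^\sharp}(1+it)|/M$ and $V=T^{1+\delta}/H$. Then $\Omega\ll1$, and the range $|t|>V$ is negligible. In Case II, Plancherel's theorem also gives $\int\Omega^2\ll1$. So \eqref{goal} will follow from
\begin{equation}\label{T}
\mathcal T:=\sum_{q\sim Q}\ \sums_{\psi\bmod q}\int_{-V}^V\Omega(t)\prod_i|G_i(t,\psi)|\,dt\ll\tau(d)^CQ^{1/2}\LL^{-A}.
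\end{equation}

We make two reductions. First, if $Q\le Q_0$ then $\Omega(t)\ll t^2/t_0^2$, so the trivial bound $G_i\ll\LL$ disposes of the range $|t|\le t_0^{1/2}$.

Secondly, put $Y=QVT^\delta$. By Poisson summation, a smooth factor with $N_i>Y$ is negligible if $q>1$, and is $O(\LL|t|^{-2})$ if $q=1$ and $|t|>t_0^{1/2}$. We may therefore suppose that every smooth factor has $N_i\le Y$.

\subsection{Estimating $\mathcal T$ for $Q>Q_0$}

Let $G$ be a product of some of the factors, and let its length $N$ be the product of theirs. The hybrid large sieve \cite[Theorem 7.1]{MT} and the ordinary large sieve \cite[Theorem 7.13]{IK} give
\begin{align}
\sum_{q\sim Q}\sums_\psi\int_{-V}^V|G|^2dt&\ll\Big(1+\frac{Q^2V}N\Big)\LL^C,\label{ls1}\\
\sum_{q\sim Q}\sums_\psi|G|^2&\ll\Big(1+\frac{Q^2}N\Big)\LL^C.\label{ls2}
\end{align}
By Mellin inversion a smooth factor is
\[
\ll\LL N_i^{-1/2}\int_{-\infty}^\infty\frac{|L(\frac12+it-i\xi_i+iu,\psi)|}{(1+|u|)^{10}}\,du .
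\]
We also have the fourth moment bound \cite[Theorem 10.1]{MT},
\[
\sums_{\psi\bmod q}\int_{-V}^V|L(\tfrac12+it,\psi)|^4dt\ll qV\log^4(qV).
\]
So if $G$ is a product of two smooth factors, then
\begin{equation}\label{four}
\sum_{q\sim Q}\sums_\psi\int_{-V}^V|G|^2dt\ll\frac{Q^2V}N\LL^C .
\end{equation}
We claim that
\begin{equation}\label{claim}
\mathcal T\ll\big(1+Q^{1/2}T^{-\delta/2}\big)\LL^C .
\end{equation}
This gives \eqref{T} when $A_1$ is large enough.

\emph{Case I.} Here $Q\le T^{\lambda-1/2}$ and $V\le T^{1-\lambda-10\delta}$. Hence
\[
\frac{Q^2V}{X^{1/2}}\le Q^{1/2}T^{-\delta},\qquad\frac X{Y^2}\ge yT^\delta,\qquad\frac{X^2}{Y^5}\ge T^{2\lambda-3/2}>1 .
\]
The last inequality uses $\lambda>3/4$. Arrange that $N_1\ge N_2\ge\cdots$, and let $j$ be least with $N_1\cdots N_j\ge Y$.

Suppose that $N_1\cdots N_j\le X/Y$. Then $G_1\cdots G_j$ and its complement both have length $\gg Y$. Since $Q^2V/Y=QT^{-\delta}$, Cauchy's inequality and \eqref{ls1} give \eqref{claim}.

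Otherwise $N_j>X/Y^2$, so $G_1,\dots,G_j$ are all smooth. As $N_1\le Y<X/Y$, we have $j\ge2$, and so $N_1N_2>X^2/Y^4>Y$. Apply Cauchy's inequality, with \eqref{four} for $G_1G_2$ and \eqref{ls1} for the complement. This gives
\[
\mathcal T\ll\big((Q^2V/Y)^{1/2}+Q^2VX^{-1/2}\big)\LL^C,
\]
and \eqref{claim} follows.

\emph{Case II.} Here $Q^2V\le T^{1-10\delta}$ and $V\le T^{1/2-10\delta}$. Hence
\[
Q^2(V/X)^{1/2}\le Q^{1/2}T^{-\delta},\qquad X/Y\ge T^{9\delta}\max(Q^2,T^{1/2}).
\]
Split the product as $GG'$, with lengths $N$ and $N'$, and attach $\Omega$ to $G$ in Cauchy's inequality. By \eqref{ls1}, \eqref{ls2} and $\int\Omega^2\ll1$,
\[
\mathcal T\ll\Big(1+\frac{Q^2}N\Big)^{1/2}\Big(1+\frac{Q^2V}{N'}\Big)^{1/2}\LL^C .
\]
This gives \eqref{claim} if $QT^\delta\le N\le X/Y$. If $G'$ is a product of two smooth factors, then \eqref{four} removes the second term $1$, and $N'\ge Y$ suffices.

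Every factor of length exceeding $X/Y$ is smooth. If there are two such factors, their product has length at least $T\ge Y$, and we take it as $G'$.

If there is at most one, it has length at most $Y$. The other factors then have total length $\gg X/Y$, and each has length at most $X/Y$. Since $(QT^\delta)^2\le X/Y$, some product of them has length in $[QT^\delta,X/Y]$, and we take it as $G$. This proves \eqref{claim}.

\subsection{Estimating $\mathcal T$ for $Q\le Q_0$}

Here the term $1$ in \eqref{claim} would be too large, so we set one factor aside and bound it pointwise. Fix $\delta'>0$. If $q\le Q_0$, $t_0^{1/2}\le|t|\le V$ and $N_i\ge T^{\delta'}$, then
\begin{equation}\label{point}
G_i(t,\psi)\ll\tau(d)^C\LL^{-A'}\qquad\text{for every fixed }A'.
\end{equation}
This is trivial for a constant factor. For the others it follows from Perron's formula, partial summation and the Vinogradov--Korobov bounds for $L(s,\psi)^{\pm1}$. Omitting the Euler factors at the primes dividing $d_i$ costs at most $\tau(d)^2$.

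In Case I put $V_1=T^{1/4-8\delta}$, so that $V_1\ge Y\ge V$. Every factor has length at most $V_1$, except perhaps one of length at most $T^{1/2}$. Taking the factors in decreasing order, we can form one product with length in $[V_1,T^{1/2}]$, and then a second with length in $[V_1,V_1^2]$. We estimate these two products by Cauchy's inequality and \eqref{ls1}.

In Case II every factor has length at most $T^{1/2-8\delta}$. So we can form a product $G$ with length in $[V,T^{1-16\delta}]$. We estimate $\int\Omega|G|$ by Cauchy's inequality and \eqref{ls1}.

In both cases the unused factors have total length $\gg T^{16\delta}$. As their number is bounded, \eqref{point} applies to one of them, and the rest are $O(\LL)$. Hence $\mathcal T\ll\tau(d)^CQ_0^2\LL^{C-A'}$. Taking $A'$ large gives \eqref{T}, and completes the proof of Lemma \ref{l2}.

\end{document}
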